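\documentclass[10pt]{article}

\usepackage[a4paper,margin=24mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf v}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\step}[1]{\xrightarrow{\mathrm{#1}}}

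\title{The longest-edge bisection algorithm degenerates\\ on an open set of tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Degeneration under longest-edge bisection is shown to be stable under perturbations already in three dimensions. There is an open set of well-shaped tetrahedra each of which generates, however ties are resolved, a nested sequence that violates shape regularity and the minimum- and maximum-angle conditions. The shapes in this sequence are also dense in the open set. The loss of regularity carries over to the conforming face-to-face algorithm.
\end{abstract}

\noindent\textbf{Keywords.} longest-edge bisection; tetrahedron; mesh degeneration; shape regularity; irrational rotation; dense orbit.

\noindent\textbf{AMS classification.} 65M50, 65N50, 65N30.

\section{Introduction}

Longest-edge bisection refines a simplicial mesh without storing any marks on its elements. For triangles it keeps all angles away from zero and creates finitely many similarity classes \cite{RosenbergStenger,Stynes,Adler}. Whether it preserves regularity for tetrahedra is a question going back to Adler \cite{Adler} and to Rivara and Levin \cite{RivaraLevin}. Marked schemes are regular by design \cite{AMP}. For the purely geometric rule, finiteness of the number of classes is known for special families \cite{TSP,MichaudKorotov}, and numerical experiments, including those with the conforming face-to-face version, have pointed to regularity \cite{KKK,HKK,MichaudKorotov}.

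Counterexamples appeared recently. Korotov \cite{Korotov} found a one-parameter family of tetrahedra that degenerates when a recurring tie is resolved in a particular way; see \cite{KorotovKrizek} for an extension to all dimensions. Adiprasito, Kalmanovich, and Solomon \cite{AKS} gave the same family, a second one-parameter family that degenerates without ties, and an open set of degenerating simplices in every dimension $d\geq4$. The three-dimensional examples are curves in a five-dimensional space of shapes. It thus remained possible that the algorithm is regular for almost every tetrahedron, so that a small random displacement of the initial nodes would cure the problem.

This paper excludes that possibility. Theorem~\ref{thm:main} provides an open set of tetrahedra on which regularity fails for every tie-breaking rule. The set can be taken arbitrarily close to the tetrahedron $T_*$ with squared edge lengths
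\begin{equation}\label{eq:Tstar}
(AB,AC,AD,BC,BD,CD)=(28,28,63,40,55,55),
\end{equation}
whose dihedral angles all lie between $56^\circ$ and $90^\circ$. Failure of regularity means here that the normalized volume has lower limit zero along a branch. This is weaker than the convergence to zero obtained in \cite{Korotov,AKS}, and it is exactly what rules out a uniform regularity constant.

The known counterexamples repeat one block of bisections. The mechanism here is different. One block acts on shapes as an irrational rotation, and another acts as a skew reflection. Together they steer any shape in an open set arbitrarily close to any other, and in particular close to exceptional shapes that degenerate. The underlying triangle with squared sides $1,2,2$ comes from \cite{Korotov}. The description of bisection by linear maps on Gram matrices follows \cite{AKS}, where an irrational rotation is used to obtain bounded branches with infinitely many similarity classes. All blocks needed below are constructed and verified directly.

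\section{The elementary longest-edge bisections}

For linearly independent $\bv,\bc,\bd\in\R^3$, put $A=\bv$, $B=0$, $C=\bc$, $D=\bd$, $M=(A+D)/2$, and
\[
E[\bv,\bc,\bd]=\conv\{A,B,C,D\},\qquad O[\bv,\bc,\bd]=\conv\{M,B,C,D\}.
\]
Tetrahedra that differ by a translation and a nonzero scalar factor are identified. Interchanging $A$ and $B$ then gives $E[\bv,\bc,\bd]=E[\bv,\bv-\bc,\bv-\bd]$. The \emph{shape} of a labeled tetrahedron is the Gram matrix of its edge vectors at one vertex, up to a positive factor.

For real $c,d$ and $m>0$, let $E(c,d;m)$ and $O(c,d;m)$ be the tetrahedra given by
\begin{equation}\label{eq:model}
\bv=(0,0,\sqrt m),\qquad \bc=(1,0,c\sqrt m),\qquad
\bd=\Bigl(\frac12,\frac{\sqrt7}2,d\sqrt m\Bigr).
\end{equation}
The family of \cite{Korotov} is the case $c=d=0$.

An arrow $E(c,d;m)\to E(c',d';m')$, with $c',d'$ given as affine functions of $c,d$, will mean two things.
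\begin{enumerate}
\item Whichever longest edges are selected, $E(c,d;m)$ has a descendant similar to $E(c',d';m')$.
\item If the shape of $E[\bv,\bc,\bd]$ is sufficiently close to that of $E(c,d;m)$, then, whichever longest edges are selected, it has the descendant $E[\bv,\bc',\bd']$. Here $\bc',\bd'$ are obtained from the formulas for $c',d'$ by writing $\bv,\bc,\bd$ in place of $1,c,d$.
\end{enumerate}
The same convention applies with $O$ in place of $E$. Arrows can be composed.

\begin{lemma}[Elementary moves]\label{lem:moves}
Let $0<c<1$, $|d|<1$, and $0<m\leq4/3$.
\begin{enumerate}
\item[\textup{(a)}] If $d<1/2$, then $E(c,d;m)\to O(c,d;m)$ and
\[
E(c,d;m)\to E\Bigl(\frac{1+d}2,c;2m\Bigr)=E\Bigl(\frac{1-d}2,1-c;2m\Bigr).
\]
\item[\textup{(b)}] The longest edge of $O(c,d;m)$ is $BD$ if $c<2d$ and $CD$ if $c>2d$. If $c=2d$, exactly these two edges are longest. In every case $O(c,d;m)\to E(c,d;m)$.
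\item[\textup{(c)}] Suppose that $c\geq2d$, $4c-d>1$, and $3c+d>0$. Provided that $CD$ is selected, there are arrows from $O(c,d;m)$ to each of
\[
O(c,c-d-1;m),\qquad O(1-c,1+d-c;m),\qquad O(1-c,-d;m).
\]
\item[\textup{(d)}] Suppose that $c\leq2d$. Provided that $BD$ is selected,
\[
O(c,d;m)\to
\begin{cases}
E(d,d-2c;m/2),&2c-d<1/2,\\
E(1-d,2c-d-1;m/2),&2c-d>1/2.
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$, $P$, $X$ be the midpoints of $BD$, $CD$, $BC$. In this proof the name of an edge also denotes its squared length, and $\langle\ell,z\rangle=\ell+mz^2$. Then
\begin{align*}
AB&=\langle0,1\rangle,& AC&=\langle1,1-c\rangle,& BC&=\langle1,c\rangle,\\
AD&=\langle2,1-d\rangle,& BD&=\langle2,d\rangle,& CD&=\langle2,c-d\rangle,\\
MC&=\langle1,\tfrac{1+d}2-c\rangle,& NC&=\langle1,\tfrac d2-c\rangle,& PB&=\langle1,\tfrac{c+d}2\rangle,\\
MB&=\langle\tfrac12,\tfrac{1+d}2\rangle,& PC&=\langle\tfrac12,\tfrac{c-d}2\rangle,& XM&=\langle\tfrac12,\tfrac{1+d-c}2\rangle,
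\end{align*}
and $MN=AB/4$, $MP=AC/4$, $NP=BC/4$, $XP=BD/4$.

(a) Since $1-d>\max\{|d|,|c-d|,1/2\}$ and $2+m/4\geq1+m$, the edge $AD$ is uniquely longest. The two children are $O[\bv,\bc,\bd]$ and $E[\bv,(\bv+\bd)/2,\bc]$.

(b) We have $BD-CD=mc(2d-c)$ and $\max\{BD,CD\}\geq2+mc^2/4>BC$. Convexity of $z^2$ gives
\[
MC,\ NC\leq1+\frac m2+\frac m2(c-d)^2<CD,
\]
and similarly $PB<BD$. The edges $MB$, $MD$, $ND$, $PD$, $MN$, $MP$ have squared lengths below $1/2+m<2$. Hence one of $BD$, $CD$ is bisected first, and the other is uniquely longest in the child containing $D$. In either order we obtain $MNPD=E[\bv,\bc,\bd]$.

(c) Bisect $CD$ and retain $MBCP$. The hypotheses give $BC>PB$ and $BC>MC$. Moreover,
\begin{align*}
MB-PB&=-\tfrac12+\tfrac m4(1-c)(1+c+2d)\leq-\tfrac12+\tfrac13(1-c)(1+2c)<0,\\
PC-MC&=-\tfrac12+\tfrac m4(1-c)(3c-2d-1)\leq-\tfrac12+\tfrac13(1-c)(1+3c)<0.
\end{align*}
The squared lengths $MP$, $XM$, $XP$, $XB$, $XC$ are below $1$. Thus $BC$ is bisected next, after which $PB$ is uniquely longest in $MBXP$ and $MC$ in $MXCP$. Let $Y$ and $Z$ be the midpoints of $PB$ and $MC$. With the vertices listed in the order $M,B,C,D$ of the definition of $O$, three of the resulting tetrahedra are
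\[
YXBM=O[\bv,\bc,\bc-\bd-\bv],\quad
YMPX=O[\bv,\bv-\bc,\bv+\bd-\bc],\quad
ZPMX=O[\bv,\bv-\bc,-\bd].
\]

(d) Bisect $BD$ and retain $MNCD$; then bisect $CD$ and retain $MNCP$. Here $MC,NC\geq1$, while the other four squared lengths are below $1$, and $MC-NC=m(1+2d-4c)/4$. Let $M_1$ and $N_1$ be the midpoints of $MC$ and $NC$.

If $2c-d<1/2$, bisect $MC$ and retain the child containing $C$. Its new edges satisfy $M_1C<1$, $M_1P=MD/4<1$, and $M_1N<\max\{MN,NC\}$. So $NC$ is uniquely longest, and bisecting it yields $M_1N_1PN=E[\bv,\bd,\bd-2\bc]$. If $2c-d>1/2$, the roles of $M$ and $N$ are interchanged, and we obtain $N_1M_1PM=E[\bv,\bv-\bd,2\bc-\bd-\bv]$.

In all cases the new triple is again of the form \eqref{eq:model} up to similarity. The squared lengths of the horizontal parts are multiplied by $1/2$ for the second child in (a), by $1$ in (c), and by $2$ in (d), which gives the stated values of the last parameter. Apart from the comparison of $BD$ with $CD$ in $O(c,d;m)$, every inequality that selects an edge is strict. The same bisections therefore occur for all nearby shapes.
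\end{proof}

\section{Reversible recurrences}

The elementary moves combine into three affine maps,
\begin{equation}\label{eq:maps}
\Phi(c,d)=\Bigl(1-\frac c2,\frac{1-d}2\Bigr),\qquad
\Psi(c,d)=\Bigl(\frac{2+d}4,\frac c2\Bigr),\qquad
R(c,d)=\Bigl(1+\frac d2-c,d\Bigr).
\end{equation}
Let
\[
\cS=\{(c,d):\ c<2d<1,\ \ 4c-d>2,\ \ 2c-d<1\}.
\]
This is the open quadrilateral with vertices $(\frac47,\frac27)$, $(\frac23,\frac13)$, $(\frac34,\frac12)$, $(\frac58,\frac12)$, and substitution shows that $\Psi(\cS)\subset\cS$.

\begin{lemma}[Exact recurrences]\label{lem:recurrences}
Let $0<m\leq4/3$.
\begin{enumerate}
\item[\textup{(i)}] If $1/2<c<1$ and $0<d<1/2$, then $E(c,d;m/4)\to E(\Phi(c,d);m)$.
\item[\textup{(ii)}] Put $e=\max\{d,c-d\}$. If $d<1/2$, $c-e>1/4$, and $2<4c-e<3$, then
\[
E(c,d;m)\to O(\Phi^{-1}(c,d);m/4)\to E(\Phi^{-1}(c,d);m/4).
\]
\item[\textup{(iii)}] If $c\leq2d<1$ and $2c-d>1/2$, then $E(c,d;m)\to E(R(c,d);m)$, provided that $BD$ is selected in the child $O(c,d;m)$.
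\item[\textup{(iv)}] If $(c,d)\in\cS$, then $E(c,d;m/8)\to E(\Psi(c,d);m)\to E(c,d;m/8)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Letters above the arrows refer to Lemma~\ref{lem:moves}. The last parameter is omitted; it never exceeds $m$. Table~\ref{tab:checks} lists the hypotheses of the moves (c) and (d) used in (ii) and (iv).

(i) Apply (a) twice, passing through $E(\frac{1-d}2,1-c)$.

(ii) Pass to $O(c,d)$ by (a). If $BD$ is selected, then $e=d$ and we use (d). If $CD$ is selected, then $e=c-d$ and we use (c) to reach $O(1-c,1-e)$, followed by (d). Both routes end at $E(1-e,2c-e-1)$. Continue with
\[
E(1-e,2c-e-1)\step{a,c}O(e,2c-1)\step{d}E(2c-1,2c-2e-1)\step{a}O(2c-1,2c-2e-1).
\]
Now (c) leads both to $O(2-2c,1-2e)$ and to $O(2-2c,1-2(c-e))$. Take the first if $BD$ was selected and the second if $CD$ was. In either case the result is $O(2-2c,1-2d)=O(\Phi^{-1}(c,d))$, and (b) completes the chain. Since the final formula is the same for both selections, the arrow also holds at the tie $c=2d$. The inequalities in the table follow from the hypotheses and from their consequences $1/2<c<11/12$, $c/2\leq e<2/3$, and $3c+e>2$.

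(iii) The chain is
\[
E(c,d)\step{a,d}E(1-d,2c-d-1)\step{a}E(1+\tfrac d2-c,d).
\]

(iv) The forward chain is
\begin{align*}
E(c,d)&\step{a}E(\tfrac{1-d}2,1-c)\step{a,d}E(1-c,d-c)\step{a,c}O(c,c-d)\\
&\step{c}O(c,d-1)\step{b,a}E(1-\tfrac d2,1-c),
\end{align*}
followed by (i), which leads to $E(\Psi(c,d))$. The point $\Psi(c,d)$ satisfies the hypotheses of (ii) with $e=c/2$, so we can return to $E(1-\frac d2,1-c)$. The rest of the backward chain is
\begin{align*}
E(1-\tfrac d2,1-c)&\step{a,c}O(\tfrac d2,1+\tfrac d2-c)\step{d}E(1+\tfrac d2-c,1-\tfrac d2-c)\\
&\step{a,c}O(c-\tfrac d2,1-d)\step{d}E(1-d,1-2c)\step{a}E(c,d).
\end{align*}
The relevant entries of the table are nonconstant affine functions that are nonnegative at the four vertices of $\cS$. They are therefore positive in $\cS$.
\end{proof}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cclc}
\toprule
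Part & Move & Applied at $(c',d')$ & Quantities that must be positive\\
\midrule
(ii) & (d) & $(c,\,e)$ & $2e-c,\quad 2c-e-\frac12$\\
& (c) & $(c,\,c-e)$ & $2e-c,\quad 3c+e-1,\quad 4c-e$\\
& (d) & $(1-c,\,1-e)$ & $1+c-2e,\quad 2c-e-\frac12$\\
& (c) & $(1-e,\,2c-e-1)$ & $3-4c+e,\quad 4-2c-3e,\quad 2+2c-4e$\\
& (d) & $(e,\,2c-1)$ & $4c-e-2,\quad 2c-2e-\frac12$\\
& (c) & $(2c-1,\,2c-2e-1)$ & $1-2c+4e,\quad 6c+2e-4,\quad 8c-2e-4$\\
\midrule
(iv) & (d) & $(\frac{1-d}2,\,1-c)$ & $\frac12(3-4c+d),\quad \frac12-c+d$\\
& (c) & $(1-c,\,d-c)$ & $1+c-2d,\quad 3-3c-d,\quad 3-4c+d$\\
& (c) & $(c,\,c-d)$ & $2d-c,\quad 3c+d-1,\quad 4c-d$\\
& (c) & $(1-\frac d2,\,1-c)$ & $2c-\frac d2-1,\quad 2+c-2d,\quad 4-c-\frac{3d}2$\\
& (d) & $(\frac d2,\,1+\frac d2-c)$ & $2-2c+\frac d2,\quad \frac32-c-\frac d2$\\
& (c) & $(1+\frac d2-c,\,1-\frac d2-c)$ & $c+\frac{3d}2-1,\quad 2-3c+\frac{5d}2,\quad 4-4c+d$\\
& (d) & $(c-\frac d2,\,1-d)$ & $2-c-\frac{3d}2,\quad \frac32-2c$\\
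\bottomrule
\end{tabular}
\caption{For (c), the entries are $c'-2d'$, $4c'-d'-1$, and $3c'+d'$. For (d), they are $2d'-c'$ and $\frac12-2c'+d'$, the latter with the opposite sign in the first row. The entry $2e-c$ may vanish.}
\label{tab:checks}
\end{table}

The map $\Phi$ fixes $(\frac23,\frac13)$. Hence (ii) already gives, for every tie-breaking rule, the degenerating chain
\[
E(\tfrac23,\tfrac13;m)\longrightarrow E(\tfrac23,\tfrac13;m/4)\longrightarrow E(\tfrac23,\tfrac13;m/16)\longrightarrow\cdots.
\]
A perturbed tetrahedron can be expected to follow this chain only for a finite time. The next section supplies a way to correct the perturbation.

\section{An irrational rotation and dense orbits}

A \emph{refinement tree} of a tetrahedron is the infinite binary tree obtained by bisecting it, and each of its descendants, at a longest edge. Ties may be resolved in any way, separately at each node. A shape $Q$ \emph{reaches} an open set $W$ of shapes if every refinement tree of $Q$ contains a tetrahedron whose shape, under some labeling, lies in $W$. Write $Q\Rightarrow Q'$ if $Q$ reaches every neighborhood of $Q'$. For fixed $Q$, the set of such $Q'$ is closed, and every arrow of the preceding sections is an instance of $\Rightarrow$.

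\begin{lemma}[Transitivity]\label{lem:transitive}
The shapes that reach a given open set form an open set. Consequently, the relation $\Rightarrow$ is transitive.
\end{lemma}

\begin{proof}
Let $Q$ reach $W$. There are finitely many choices in each generation, so K\"onig's lemma gives an $n$ such that every tree of $Q$ meets $W$ within $n$ generations. If $Q'$ is close to $Q$, every selection of edges admissible for $Q'$ in the first $n$ generations is also admissible for $Q$, because strict inequalities persist. The corresponding descendants have nearby shapes, so $Q'$ reaches $W$.

If now $Q_1\Rightarrow Q_2\Rightarrow Q_3$ and $W$ is a neighborhood of $Q_3$, then the shapes reaching $W$ form a neighborhood of $Q_2$. This neighborhood is reached by $Q_1$, and hence so is $W$.
\end{proof}

From now on, $A,B,C,D$ denote the vertices of $T_*$, placed at
\[
A=(0,0,\sqrt{18}),\quad B=(-\sqrt{10},0,0),\quad C=(\sqrt{10},0,0),\quad D=(0,\sqrt{45},0),
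\]
and $\bv=A-B$, $\bc=C-B$, $\bd=D-B$. This tetrahedron is similar to $E(\frac57,\frac5{14};\frac{49}{45})$.

Every shape is obtained by measuring $T_*$ with a scalar product $Q$ on $\R^3$, unique up to a factor. We identify the shape with $Q$. For an invertible linear map $g$, put $Q^g(\bx,\bx')=Q(g\bx,g\bx')$. Measured with $Q$, the tetrahedron $E[g\bv,g\bc,g\bd]$ has shape $Q^g$. Let
\[
\bp=C-A,\qquad \by=\bd-\frac{\bc}2=(0,\sqrt{45},0),\qquad \ba=\frac{D-A}{|D-A|},
\]
and let $J\bx=\ba\times\bx$. Thus $e^{\varphi J}$ is the rotation by the angle $\varphi$ about the direction of $AD$.

\begin{lemma}[Irrational rotation]\label{lem:rotation}
There is an open set $\cI$ of shapes such that
\begin{equation}\label{eq:rotation}
\boxed{Q\Rightarrow Q^{\exp(\varphi J)}\quad\text{for all }Q\in\cI\text{ and }\varphi\in\R.}
\end{equation}
Moreover, there is $\mu\in\R$ such that, for each $\delta\in\R^2$ sufficiently close to $(1,4)$,
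\begin{equation}\label{eq:cone}
E\Bigl(\bigl(\tfrac57,\tfrac5{14}\bigr)-\varepsilon\delta;\ \tfrac{49}{45}+\varepsilon\mu\Bigr)\in\cI
\quad\text{for all sufficiently small }\varepsilon>0.
\end{equation}
\end{lemma}

\begin{proof}
Parts (ii), (iii), and (i) of Lemma~\ref{lem:recurrences} give the loop
\[
E(\tfrac57,\tfrac5{14};\tfrac{49}{45})\to E(\tfrac47,\tfrac27;\tfrac{49}{180})\to
E(\tfrac47,\tfrac27;\tfrac{49}{180})\to E(\tfrac57,\tfrac5{14};\tfrac{49}{45}).
\]
For a nearby shape $Q$, the first arrow produces $E[\bv,2\bv-2\bc,\bv-2\bd]$. The two edges competing in (iii) are then given by the vectors $\bp+2\by$ and $\bp-2\by$. The required one is strictly longer when $Q(\bp,\by)>0$.

Since $\Phi R\Phi^{-1}(c,d)=(\frac54+\frac d2-c,d)$, the loop replaces $Q$ by $Q^\rho$, where
\[
\rho\bv=\bv,\qquad \rho\bd=\bd,\qquad \rho\bc=\tfrac54\bv+\tfrac12\bd-\bc.
\]
The orthogonal projection of $\bc$ onto the span of $\bv$ and $\bd$ is $\frac58\bv+\frac14\bd$. Hence $\rho$ is the Euclidean reflection in that plane, with normal $(9\sqrt{10},-2\sqrt{45},-5\sqrt{18})$.

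Interchanging the labels $B$ and $C$ replaces a shape $Q$ by $Q^t$, where $t$ changes the sign of the first coordinate. Both mirrors contain $\ba$, and the squared cosine of the angle between them is $810/1440=9/16$. Therefore
\[
\rho t=e^{\theta J},\qquad \cos\theta=\frac18.
\]
As $2\cos\theta$ is not an algebraic integer, $\theta/\pi$ is irrational.

Choose $\eta>0$ such that the loop is available for all $Q$ with $Q(\bp,\by)>0$ whose matrix satisfies $\|Q-I\|<\eta$ in the operator norm. Let $\cI$ consist of the shapes of those $Q$ in this ball for which
\begin{equation}\label{eq:island}
Q(e^{\varphi J}\bp,e^{\varphi J}\by)>0\qquad\text{for all }\varphi.
\end{equation}
This set is open and invariant under the rotations. For $Q\in\cI$ the loop and the relabeling can thus be repeated indefinitely. The multiples of $\theta$ are dense modulo $2\pi$, and \eqref{eq:rotation} follows.

It remains to prove \eqref{eq:cone}. Put $\bu=\bv/|\bv|$. For $\bh$ near $\bu$, the scalar product
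\[
Q_{\bh}(\bx,\bx)=|\bx|^2-(\bu\cdot\bx)^2+(\bh\cdot\bx)^2
\]
is the shape of $E(c,d;m)$ with
\begin{equation}\label{eq:chart}
c=\frac{\bh\cdot\bc}{\bh\cdot\bv},\qquad d=\frac{\bh\cdot\bd}{\bh\cdot\bv},\qquad m=\frac{49}{45}(\bh\cdot\bu)^2.
\end{equation}
These formulas define a local diffeomorphism at $\bh=\bu$. Denote the components parallel and perpendicular to $\ba$ by $\parallel$ and $\perp$, and take
\[
\bh=\bu+\varepsilon\bn,\qquad \bn=\bu_\parallel-\bu_\perp.
\]
Let $\hat\bp$ and $\hat\by$ be the unit vectors along $\bp$ and $\by$. They are orthogonal, and
\[
\bu\cdot\ba=-\frac37,\qquad \hat\bp\cdot\ba=\frac37,\qquad \hat\by\cdot\ba=\sqrt{\frac57}.
\]
Consequently,
\[
Q_{\bh}(e^{\varphi J}\hat\bp,e^{\varphi J}\hat\by)
=2\varepsilon\Bigl[\frac{27}{343}\sqrt{\frac57}
-(\bu_\perp\cdot e^{\varphi J}\hat\bp)(\bu_\perp\cdot e^{\varphi J}\hat\by)\Bigr]+O(\varepsilon^2).
\]
For every $\varphi$, the subtracted product is at most
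\[
\frac{|\bu_\perp|^2}2\bigl(|\hat\bp_\perp||\hat\by_\perp|+\hat\bp_\perp\cdot\hat\by_\perp\bigr)
=\frac{20}{49}\Bigl(\frac47-\frac37\Bigr)\sqrt{\frac57}
=\frac{20}{343}\sqrt{\frac57}.
\]
Thus \eqref{eq:island} holds for small $\varepsilon>0$. The same is true along every smooth curve starting at $\bu$ whose initial velocity is sufficiently close to a given positive multiple of $\bn$.

Finally, $\bn=-\frac67\ba-\bu$. By \eqref{eq:chart}, the initial velocity of $(c,d)$ in the direction $\bn$ is a negative multiple of
\[
\Bigl((D-A)\cdot(\bc-\tfrac57\bv),\ (D-A)\cdot(\bd-\tfrac5{14}\bv)\Bigr)=\frac{90}7\,(1,4).
\]
Taking for $\mu$ the correspondingly scaled velocity of $m$ gives \eqref{eq:cone}.
\end{proof}

The recurrences now provide a second transformation of a part of $\cI$, together with a route to very flat tetrahedra and back.

\begin{lemma}[Skew reflection and flat excursions]\label{lem:reflection}
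Arbitrarily close to the shape of $T_*$ there is a shape $Q_*\in\cI$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] For some $\kappa\in(0,1)$, the linear involution $g$ defined by
\begin{equation}\label{eq:g}
g\bv=\bv,\qquad g\bc=\bc,\qquad g\by=-\by-\kappa\bv
\end{equation}
satisfies $Q_*^g=Q_*$, and $Q\Rightarrow Q^g$ for all $Q$ near $Q_*$.
\item[\textup{(ii)}] There are shapes $Q_n$ converging to $Q_*$ and numbers $m_n$ tending to $0$ such that
\[
Q_n\Rightarrow O(\tfrac7{12},\tfrac13;m_n)\Rightarrow Q_n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=(\frac7{12},\frac13)$. Then $R(w)=w$, and Lemma~\ref{lem:recurrences}(iii) applies at $w$ without a tie. The points
\[
\Phi^n(w)=\Bigl(\frac23-\frac{(-2)^{-n}}{12},\ \frac13\Bigr)
\]
satisfy the hypotheses of Lemma~\ref{lem:recurrences}(i) for $n\geq0$ and those of Lemma~\ref{lem:recurrences}(ii) for $n\geq1$. For even $n\geq2$ they belong to $\cS$.

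For an even $N\geq2$ and an integer $j\geq0$, let $F=\Phi\,\Psi^{2j+1}\Phi^N$. The map $\Psi$ fixes $(\frac47,\frac27)$, its square has linear part $\frac18I$, and $\Phi(\frac47,\frac27)=(\frac57,\frac5{14})$. Hence
\begin{equation}\label{eq:target}
(c_*,d_*):=F(w)=\Bigl(\frac57,\frac5{14}\Bigr)-\varepsilon\bigl(1,\ 4-7\cdot2^{-N-1}\bigr),
\qquad \varepsilon=\frac{8^{-j}}{168}.
\end{equation}
Choose $N$ large and then $j$ large, and put $m_*=\frac{49}{45}+\varepsilon\mu$. By \eqref{eq:cone}, the shape $Q_*$ of $E(c_*,d_*;m_*)$ lies in $\cI$. It is as close to the shape of $T_*$ as desired, and $m_*<4/3$.

Let $m'=m_*/(4^{N+1}8^{2j+1})$. Lemma~\ref{lem:recurrences} applies in both directions to every factor of $F$. Thus
\begin{equation}\label{eq:twoway}
E(w';m')\to E(F(w');m_*)\to E(w';m')\qquad\text{for all $w'$ near $w$.}
\end{equation}

To prove (i), descend from $Q_*$ to $E(w;m')$, apply $R$, and return. The resulting affine map $FRF^{-1}$ fixes $(c_*,d_*)$. The linear part of $F$ is a multiple of $(c,d)\mapsto(d,2c)$, so
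\[
FRF^{-1}(c,d)=(c,\ c-d-\kappa),\qquad \kappa=c_*-2d_*=7\varepsilon(1-2^{-N}).
\]
In vector form this is \eqref{eq:g}.

To prove (ii), let $w_n=\Psi\Phi^n(w)=(\frac7{12},\frac13-\frac{2^{-n}}{24})$ for even $n$, and put $m_n=m'/(8\cdot4^n)$. Lemma~\ref{lem:recurrences} gives
\[
E(w_n;m')\to O(w;m_n)\to E(w;m_n)\to E(w_n;m').
\]
Since $w_n$ tends to $w$, \eqref{eq:twoway} applies to $w_n$ for large $n$. Let $Q_n$ be the shape of $E(F(w_n);m_*)$.
\end{proof}

The last step uses the Chow--Rashevskii theorem \cite{Chow}; see also \cite[Chapter~5]{AgrachevSachkov}. It states that if some smooth vector fields on a connected manifold, together with their iterated brackets, span every tangent space, then any two points can be joined by finitely many arcs of their integral curves, each traversed in either direction.

\begin{lemma}[Dense orbits]\label{lem:dense}
The shape $Q_*$ has arbitrarily small open neighborhoods $\cU$ such that
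\begin{equation}\label{eq:dense}
\boxed{Q\Rightarrow Q'\quad\text{for all }Q,Q'\in\cU.}
\end{equation}
\end{lemma}

\begin{proof}
We first show that the Lie algebra $\mathfrak g$ generated by $J$ and $J'=gJg$ is $\mathfrak{sl}(3,\R)$. Since $\by$ is orthogonal to $\bv$ and $\bc$,
\[
g\bx=\bx-(\by\cdot\bx)\be,\qquad \be=\frac{2\by+\kappa\bv}{|\by|^2}.
\]
The vectors $\ba,\by,\bv$ are linearly independent and $\kappa\neq0$, so $\ba,\by,\be$ are linearly independent. Also $\ba\cdot\by\neq0$, and $\ba\cdot\be$ is a positive multiple of $90-18\kappa\neq0$.

The only invariant line of $J$ is spanned by $\ba$, and its only invariant plane has normal $\ba$. For $J'$ the corresponding vectors are
\[
g\ba=\ba-(\by\cdot\ba)\be,\qquad g^{\mathsf T}\ba=\ba-(\be\cdot\ba)\by.
\]
Neither is parallel to $\ba$. Thus $\mathfrak g$ acts irreducibly on $\R^3$, and also on $\mathbb C^3$ because the dimension is odd. An irreducible complex Lie algebra of traceless matrices is semisimple \cite[Section~19.1]{Humphreys}. In dimension three it is either $\mathfrak{sl}(3,\mathbb C)$ or an irreducibly acting copy of $\mathfrak{sl}(2,\mathbb C)$.

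In the second case $\mathfrak g$ preserves a nondegenerate symmetric bilinear form $G$. This form is unique up to a factor, so it can be taken real. Invariance under $J$ gives
\[
G(\bx,\bx)=\alpha|\bx|^2+\beta(\ba\cdot\bx)^2,\qquad \alpha\neq0.
\]
Since $g$ normalizes $\mathfrak g$, the form $G^g$ is a real multiple of $G$, and comparing determinants gives $G^g=G$. Now $g\be=-\be$, while $g$ fixes the plane orthogonal to $\by$. Hence $G(\be,\cdot)$ vanishes on that plane, that is, $\alpha\be+\beta(\ba\cdot\be)\ba$ is parallel to $\by$. This contradicts linear independence. Therefore $\mathfrak g=\mathfrak{sl}(3,\R)$.

Choose a small connected open neighborhood $\cU\subset\cI$ of $Q_*$ that is invariant under $Q\mapsto Q^g$ and on which $Q\Rightarrow Q^g$. For instance, take the component of $Q_*$ in the intersection of a small neighborhood with its image. Consider the two flows
\[
Q\mapsto Q^{\exp(\varphi J)},\qquad Q\mapsto Q^{\exp(\varphi J')}.
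\]
Any two points of $\cU$ on a trajectory of the first flow are related by $\Rightarrow$, by Lemma~\ref{lem:rotation}. For the second flow, if $Q$ and $Q'=Q^{\exp(\varphi J')}$ lie in $\cU$, then
\[
Q\Rightarrow Q^g\Rightarrow Q^{g\exp(\varphi J)}=(Q')^g\Rightarrow Q'.
\]
The group $SL(3,\R)$ acts transitively on shapes, so the generators of the two flows and their brackets span every tangent space. The Chow--Rashevskii theorem, applied to the manifold $\cU$, and Lemma~\ref{lem:transitive} give \eqref{eq:dense}.
\end{proof}

\section{Violation of regularity and angle conditions}

Let $h_T=\diam T$. A family of tetrahedra is shape regular if the ratios $|T|/h_T^3$ have a positive lower bound; see \cite{BKK} for equivalent formulations. The minimum-angle condition asks that all face and dihedral angles stay away from $0$, and the maximum-angle condition that they stay away from $\pi$ \cite{Krizek}. Denote by $\gamma_{\min}(T)$ and $\gamma_{\max}(T)$ the smallest and largest face angles of $T$.

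\begin{theorem}[Degeneration on an open set]\label{thm:main}
Every neighborhood of the shape \eqref{eq:Tstar} contains a nonempty open set $\cU$ with the following property. If $T$ has its shape in $\cU$, then every refinement tree of $T$ contains a branch $T=T_0\supset T_1\supset\cdots$ such that
\begin{equation}\label{eq:failures}
\liminf_{k\to\infty}\frac{|T_k|}{h_{T_k}^3}=0,\qquad
\liminf_{k\to\infty}\gamma_{\min}(T_k)=0,\qquad
\limsup_{k\to\infty}\gamma_{\max}(T_k)=\pi.
\end{equation}
Moreover, the shapes of the tetrahedra $T_k$, suitably labeled, enter every nonempty open subset of $\cU$.
\end{theorem}

\begin{proof}
Take $\cU$ from Lemma~\ref{lem:dense}, and let $O_n=O(\frac7{12},\frac13;m_n)$ be the tetrahedra of Lemma~\ref{lem:reflection}(ii). By \eqref{eq:model},
\[
|O_n|=\frac{\sqrt{7m_n}}{24},\qquad h_{O_n}\geq\sqrt2.
\]
As $m_n$ tends to $0$, the vertex $M$ of $O_n$ approaches the midpoint of its edge $BD$. The angle of the face $BMD$ at $M$ therefore tends to $\pi$, and the other two angles of this face tend to $0$.

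Let $V_1,V_2,\ldots$ be nonempty open sets forming a base of the topology of $\cU$. Let $W_i$ be the set of shapes that reach $V_i$ and satisfy
\[
\frac{|T|}{h_T^3}<\frac1i,\qquad \gamma_{\min}(T)<\frac1i,\qquad \gamma_{\max}(T)>\pi-\frac1i.
\]
By Lemma~\ref{lem:transitive}, $W_i$ is open. For large $n$ we have $Q_n\in\cU$, so Lemmas~\ref{lem:reflection} and~\ref{lem:dense} give
\[
Q\Rightarrow Q_n\Rightarrow O_n\Rightarrow Q_n\Rightarrow Q'\qquad\text{for all }Q,Q'\in\cU.
\]
Thus $W_i$ contains the shape of $O_n$ for large $n$, and every shape in $\cU$ reaches $W_i$.

Starting from $T$, choose in the given tree a descendant with shape in $W_1$, then a descendant of it with shape in $V_1$, then one in $W_2$, one in $V_2$, and so on. The branch through these tetrahedra has all the stated properties.
\end{proof}

\section{Tie-breaking and conforming partitions}

Ties play no essential role in Theorem~\ref{thm:main}. Two edges of a descendant are nonparallel, so equality of their lengths is a nontrivial linear condition on the initial Gram matrix. There are countably many such conditions. As observed in \cite{AKS}, almost every tetrahedron therefore has no tie anywhere in its tree. For almost every shape in $\cU$, the algorithm makes no choices and still loses regularity.

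The face-to-face algorithm of \cite{KKK,HKK} selects a longest edge of the whole partition and bisects all tetrahedra containing it.

\begin{corollary}[Conforming partitions]\label{cor:conforming}
Suppose that a conforming tetrahedral partition has an element with shape in $\cU$. Then the family of partitions generated by the face-to-face longest-edge algorithm, with any resolution of ties, violates shape regularity and both angle conditions. The same holds after every sufficiently small displacement of the initial nodes.
\end{corollary}

\begin{proof}
Each element is bisected at one of its own longest edges. Every new edge is at most $\sqrt3/2$ times as long as the bisected one, and consequently the mesh size tends to zero; see \cite[Appendix~A]{KorotovKrizek}. Hence every element is eventually bisected. The elements contained in the distinguished initial tetrahedron thus form a refinement tree, and each of them belongs to some partition of the family. Theorem~\ref{thm:main} applies. The last assertion holds because $\cU$ is open.
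\end{proof}

In particular, a random tetrahedron whose vertices have an everywhere positive joint density generates a nonregular family with positive probability. In terms of the initial shape, the conclusion is
\[
\boxed{\text{Neither tie-breaking nor a generic perturbation makes the algorithm regular in three dimensions.}}
\]

\section{Conclusion}

Longest-edge bisection fails to preserve regularity on an open set of well-shaped tetrahedra. Together with the planar theory and the higher-dimensional results of \cite{AKS}, this shows that regularity fails on an open set of $d$-simplices exactly when $d\geq3$. The failure arises from dense orbits, which pass arbitrarily close to exactly degenerating shapes.

The branches constructed here return to well-shaped tetrahedra between their excursions, and the flat elements may appear only after very many bisections. This is compatible with the regular behavior seen in computations. The proof gives no explicit size for $\cU$ and no rate in \eqref{eq:failures}. It also leaves open whether the normalized volume can converge to zero along a branch for an open set of initial tetrahedra.

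\end{document}
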